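# Differentially Private Rank Aggregation from Incomplete Ballots, and Optimal Private Approximation of Every CSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rank aggregation turns the preferences of $n$ voters over $m$ candidates into one ranking. Alabi et al. (AAAI'22) and Hillebrand et al. (2025) give efficient differentially private (DP) algorithms for voters who rank every candidate. We treat arbitrary incomplete ballots, for which the problem is minimum feedback arc set on a general weighted digraph. We give a polynomial-time $(\varepsilon,\delta)$-DP algorithm with ratio $O(\log m\log\log m)$, the best ratio known without privacy. With one comparison per voter, its additive error is $\tilde O(m/\varepsilon n)$. This is optimal up to logarithmic factors, whereas earlier techniques give $\tilde O(m^{1.5}/\varepsilon n)$. Our method also applies to *every* maximum constraint satisfaction problem (CSP). We show that $O(m\log(1/\delta)/\varepsilon)$ constraints on $m$ variables suffice to attain Raghavendra's approximation guarantee privately, whatever the arity. Under the Unique Games Conjecture, no efficient algorithm has a better guarantee, private or not.

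## 1 Introduction

In many elections nobody ranks all the candidates. A reviewer reads a few submissions, and a visitor to a leaderboard compares two systems. We study two ways to aggregate such opinions.

The first is *Kemeny rank aggregation with incomplete ballots*. A ballot $\pi_i$ is a set of at most $\kappa$ ordered pairs $(u,v)$, each meaning that $u$ should be above $v$. The goal is a ranking $\psi$ of $[m]$ that minimizes

$$K(\psi,\Pi)=\frac1n\sum_{i=1}^n \big|\{(u,v)\in\pi_i:\psi(u)>\psi(v)\}\big|.$$

The second is *tier aggregation*. Each candidate is assigned one of $q$ tiers, and each voter receives a payoff that depends on the tiers of at most $k$ candidates. Maximizing the average payoff is exactly a Max-CSP with arity $k$ and alphabet size $q$.

For complete ballots, the Kemeny problem has a polynomial-time approximation scheme (PTAS) [20]. For incomplete ballots it is the general weighted feedback arc set (WFAS) problem. The best ratio we know of is $O(\log m\log\log m)$ [14, 27], and the Unique Games Conjecture (UGC) rules out every constant ratio [17]. For Max-CSPs, Raghavendra [25] showed that a single semidefinite program (SDP) gives the optimal ratio under the UGC.

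Ballots are sensitive, so we require differential privacy [11].

**Definition 1.1.** Two datasets are *neighbors* if one is obtained from the other by replacing one voter's input. An algorithm $\mathcal M$ is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal M(\Pi)\in\mathcal O]\le e^\varepsilon\Pr[\mathcal M(\Pi')\in\mathcal O]+\delta$ for all neighbors $\Pi,\Pi'$ and all events $\mathcal O$. When $\delta=0$ we write $\varepsilon$-DP.

An $(\alpha,\beta)$-approximation has expected cost at most $\alpha\cdot\mathrm{OPT}+\beta$. For maximization, it has expected value at least $\alpha\cdot\mathrm{OPT}-\beta$.

The exponential mechanism [21] has $\alpha=1$ and an additive error nearly linear in $m$ for both problems (with $\kappa,k,q$ fixed), but it takes exponential time. The question that drives [2] and [19] is whether polynomial time suffices to obtain *both* the best non-private ratio and the optimal additive error. Those papers study complete ballots. We answer the question positively, up to logarithmic factors in the error, for incomplete ballots and for all CSPs.

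### 1.1 Our Contributions

**Incomplete ballots.** We give an efficient $(\varepsilon,\delta)$-DP algorithm with

$$\alpha=O(\log m\log\log m),\qquad \beta=\tilde O\!\left(\frac{\kappa m}{\varepsilon n}\right)$$

(Theorem 4.1). It makes no assumption about which pairs are compared, or how often. For every $\kappa\le m/2$ and every ratio, the additive error is optimal up to logarithmic factors (Theorem C.1).

**Every CSP.** For every Max-CSP $\Lambda$, an efficient $(\varepsilon,\delta)$-DP algorithm matches the integrality gap curve of the basic SDP, up to any constant $\xi>0$, once $n\ge C\,m\ln(1/\delta)/\varepsilon$ (Theorem 5.1). Here $C$ depends only on $k,q,\xi$. In particular, the algorithm comes within $\xi$ of the UGC-optimal ratio $\alpha_\Lambda$. In general, $\Omega(m/\varepsilon)$ voters are needed even to beat a random assignment by a constant (Theorem C.1).

| Problem | $\alpha$ | $\varepsilon n\cdot\beta$ | Source |
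|---|---|---|---|
| Kemeny, $\kappa=1$ | $1$ | $O(m\log m)$ | [21], not efficient |
| | $O(\log m\log\log m)$ | $\tilde O(m^2)$ | method of [2] † |
| | $O(\log m\log\log m)$ | $\tilde O(m^{1.5})$ | from [16] † |
| | any | $\Omega(m)$ | Theorem C.1 |
| | $O(\log m\log\log m)$ | $\tilde O(m)$ | **Theorem 4.1** |
| Max-CSP, arity $k$ | $1$ | $O(m)$ | [21], not efficient |
| | $\alpha_\Lambda-\xi$ | $\tilde O(m^k)$ | method of [2] † |
| | $\alpha_\Lambda-\xi$, only $k=2$ | $\tilde O(m)$ | from [13] † |
| | $\alpha_\Lambda-\xi$, every $k$ | $O(m\log(1/\delta))$ | **Theorem 5.1** |

*Table 1: Comparison with earlier methods. Rows marked † are routine adaptations, explained in Appendix A.*

Both of our algorithms need $\delta>0$. Our bounds are meant for short ballots, and they do not improve the PTAS of [19] for complete rankings.

### 1.2 Technical Overview

The PTASes of [2, 19] first publish a noisy instance and then solve it. With single comparisons, independent noise on $m^2$ weights has cut norm of order $m^{1.5}/\varepsilon$, which is the source of the earlier error. We instead solve a relaxation on the true data and publish a short sketch of its *solution*.

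**Sketching an SDP solution.** We add a log-determinant regularizer to an $N\times N$ SDP. Its minimizer $X$ is then stable enough that a few samples from $\mathcal N(0,X)$ are private. The samples reveal every entry of $X$ up to a small additive error, and the regularizer costs only about $N/\varepsilon$ in the unnormalized objective. This device is due to Eliáš, Kapralov, Kulkarni and Lee [13], who applied it to the cut-norm SDP to estimate gradients. We observe that it tolerates arbitrary convex constraints and nonlinear objectives, and we round the sketch directly.

**Rankings as bounded SDP solutions.** The standard linear program for WFAS has $m^2$ variables. However, the binary tree of [7, 12] writes the comparison matrix of any ranking as a matrix of inner products between vectors of squared length $O(\log m)$. We may therefore require the fractional solution $\ell$ to be a block of a bounded $2m\times 2m$ positive semidefinite (PSD) matrix. The sketch then reveals $\ell$ up to $\pm1/\mathrm{polylog}(m)$ in each entry.

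**Rounding a solution that is known only coarsely.** Such an estimate cannot be rounded directly. A pair supported by very many voters may have $\ell_{uv}=0$, and violating it with probability $1/\mathrm{polylog}(m)$ would be far too costly.

We use the estimate only to choose *where* to cut. It specifies two nested balls, and a private minimum cut computed on the true data chooses a set between them. The unpublished solution $\ell$ certifies that a cheap such set exists. Random radii ensure that each candidate lies between the two balls only logarithmically often, which controls the privacy loss.

The schedule of radii follows the doubly exponential scheme of Seymour [27] and Bringmann et al. [6], with geometric radii as in Bartal [3]. The private cut is a variant of that of Dalirrooyfard, Mitrović and Nevmyvaka [8].

**CSPs.** Raghavendra and Steurer [26] round the basic SDP by projecting its vectors to a constant dimension and merging variables whose projections are close. A Gaussian sketch is exactly such a projection. After merging, only a constant number of variables remain, so the exponential mechanism is efficient. The obstacle is that the constraints of the basic SDP depend on the private data. We move them into the objective as Lipschitz penalties.

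## 2 Preliminaries

We assume $m\ge4$, $0<\varepsilon\le1$ and $0<\delta\le1/2$. *Efficient* means polynomial time in the input size, $1/\varepsilon$ and $\log(1/\delta)$. The notation $\tilde O$ hides factors polylogarithmic in $nm/\delta$. We write $\|X\|_{\max}=\max_{a,b}|X_{ab}|$ and $\langle X,Y\rangle=\sum_{a,b}X_{ab}Y_{ab}$.

### 2.1 Rank Aggregation

Let $W_{uv}$ be the number of ballots that contain $(u,v)$, and put $W(A,B)=\sum_{u\in A,v\in B}W_{uv}$. For a ranking $\psi$, let $\ell^\psi_{uv}=\mathbf 1[\psi(u)>\psi(v)]$. Then

$$\mathrm{cost}_W(\psi):=\langle W,\ell^\psi\rangle=n\,K(\psi,\Pi)\le nm^2.$$

Neighboring datasets satisfy $\sum_{u,v}|W_{uv}-W'_{uv}|\le2\kappa$.

Every $\ell^\psi$ lies in the polytope $\mathcal P$ of matrices $\ell\in[0,1]^{m\times m}$ satisfying

$$\ell_{uu}=0,\qquad \ell_{uv}+\ell_{vu}=1\ \ (u\ne v),\qquad \ell_{uw}\le\ell_{uv}+\ell_{vw}.$$

### 2.2 Constraint Satisfaction

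A CSP $\Lambda$ is a finite set of nonzero payoff functions $P:[q]^{k'}\to[0,1]$ with $k'\le k$. An instance $I$ is a list of $n$ constraints $(P_i,T_i)$, one per voter, where $P_i\in\Lambda$ and $T_i$ is a tuple of distinct variables from $[m]$. The value of $x\in[q]^m$ is $\mathrm{val}(x)=\frac1n\sum_iP_i(x_{T_i})$, and $\mathrm{opt}(I)$ is the maximum value.

For a set $T$ of variables and $x\in[q]^T$, let $\phi(x)$ be the vector indexed by $\{0\}\cup(T\times[q-1])$ with $\phi_0=1$ and $\phi_{(j,a)}=\mathbf 1[x_j=a]$. A signed measure $\mu$ on $[q]^T$ has *moment matrix* $M(\mu)=\sum_x\mu(x)\phi(x)\phi(x)^\top$. For a matrix $X$ indexed by $\{0\}\cup([m]\times[q-1])$, let $X[T]$ be its principal submatrix on $\{0\}\cup(T\times[q-1])$.

The *basic SDP* [25, 26] is

$$\mathrm{sdp}(I)=\max\Big\{\frac1n\sum_i\mathbb E_{\mu_i}P_i\ :\ X\succeq0,\ \ \mu_i\text{ a distribution on }[q]^{T_i},\ \ X[T_i]=M(\mu_i)\Big\}.$$

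We have omitted the vector for label $q$, since it is determined by the others. Define the gap curve and the gap ratio by

$$\mathrm{Gap}_\Lambda(c)=\inf\{\mathrm{opt}(I):\mathrm{sdp}(I)\ge c\},\qquad \alpha_\Lambda=\inf_I\frac{\mathrm{opt}(I)}{\mathrm{sdp}(I)}.$$

**Theorem 2.1 (Raghavendra [25]).** Assume the UGC. For every $c$ and $\xi>0$, it is NP-hard to distinguish instances with $\mathrm{opt}\ge c-\xi$ from instances with $\mathrm{opt}\le\mathrm{Gap}_\Lambda(c)+\xi$.

We use this theorem only to interpret our results. Standard DP tools are collected in Appendix B, and the proofs are in Appendices C to F.

## 3 DP Sketches of Semidefinite Programs

Let $\mathcal K$ be a compact convex set of $N\times N$ PSD matrices with diagonal entries at most $1$. We assume that $\mathcal K$ contains a positive definite matrix and does not depend on the data. Each dataset $\Pi$ defines a continuous convex function $F_\Pi$ on $\mathcal K$. This family has *sensitivity* $G$ if $F_\Pi-F_{\Pi'}$ is $G$-Lipschitz with respect to $\|\cdot\|_{\max}$ for all neighbors $\Pi,\Pi'$.

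> **Algorithm 1: Sketch**
>
> **Parameters:** number of samples $r$, and $\lambda=\frac{64G}{\varepsilon}\big(\sqrt{r\ln(1/\delta)}+\ln(1/\delta)\big)$.
>
> 1. Deterministically find $X\in\mathcal K$ that minimizes $F_\Pi(X)-\lambda\ln\det X$ up to additive error $G^2/\lambda$.
> 2. Draw $z_1,\dots,z_r$ independently from $\mathcal N(0,X)$.
> 3. **Return** $z_1,\dots,z_r$, and hence also $\tilde X=\frac1r\sum_sz_sz_s^\top$.

**Theorem 3.1.** Algorithm 1 is $(\varepsilon,\delta)$-DP. Moreover:

(a) For every $X^\circ\in\mathcal K$ with $X^\circ\succeq\omega\,\mathrm{Id}$ and $\omega>0$, we have $F_\Pi(X)\le F_\Pi(X^\circ)+\lambda\big(N\ln(1/\omega)+1\big)$.

(b) For all $a,b$ and $t\in(0,1)$, we have $\mathbb E(\tilde X_{ab}-X_{ab})^2\le2/r$ and $\Pr[|\tilde X_{ab}-X_{ab}|>t]\le4e^{-rt^2/8}$.

The loss in (a) is linear in $N$, however many constraints define $\mathcal K$. The matrix $X$ itself is never published.

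## 4 From Sketches to Rank Aggregation

**Theorem 4.1.** There is an efficient $(\varepsilon,\delta)$-DP $(\alpha,\beta)$-approximation for Kemeny rank aggregation with ballots of at most $\kappa$ comparisons, where

$$\alpha=O(\log m\log\log m),\qquad \beta=O\!\left(\frac{\kappa m\,\log^4 m\,(\log\log m)^2\,\log(nm/\delta)}{\varepsilon n}\right).$$

The algorithm first publishes a coarse fractional ranking and then rounds it.

### 4.1 A Coarse Fractional Ranking

**Lemma 4.2.** For every $\theta\in(0,1)$, there is an efficient $(\varepsilon,\delta)$-DP algorithm whose output $p\in\mathcal P$ has the following property. There is $\ell\in\mathcal P$, determined by the data, such that

$$\langle W,\ell\rangle\le\min_\psi\mathrm{cost}_W(\psi)+O\!\left(\frac{\kappa m\log^2m\,\log(nm/\delta)}{\theta\,\varepsilon}\right)$$

and $\|p-\ell\|_{\max}\le\theta$ with probability at least $1-1/(nm^2)$.

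### 4.2 Rounding with Private Cuts

Given $p\in\mathcal P$, define the balls

$$B^+(c,t)=\{v:p_{cv}\le t\},\qquad B^-(c,t)=\{v:p_{vc}\le t\}.$$

If $p=\ell^\psi$ and $t<1$, then $B^+(c,t)$ is the suffix of $\psi$ that starts at $c$, and $B^-(c,t)$ is the prefix that ends at $c$. For $S\subseteq R$, put

$$\mathrm{cut}^+_R(S)=W(S,R\setminus S),\qquad \mathrm{cut}^-_R(S)=W(R\setminus S,S).$$

These are the weights violated by placing $S$ below and above $R\setminus S$, respectively.

Let $H=\log_{3/2}m$ and $g_i=(3/2)^{2^i}$, and let $L$ be the least integer with $g_L>m$. Then $L=O(\log\log m)$ and $2^{L-1}\le H$. Set

$$a_i=\frac{1-i/L}{4},\qquad t_i=2^{i+2},\qquad h_i=\frac1{4Lt_i},\qquad \theta=\frac1{64LH},$$

$$Y=\lceil\log_{3/2}(nm^6)\rceil,\qquad b=\frac{4\kappa Y}{\varepsilon}.$$

Thus $a_i-a_{i+1}=t_ih_i$ and $\theta\le h_i/4$ for $0\le i<L$.

> **Algorithm 2: Order$(U)$**, initially called with $U=[m]$
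>
> **Input:** weights $W$ and a public $p\in\mathcal P$.
>
> 1. If $|U|=1$, return. Otherwise set $s\gets|U|$ and $R\gets U$.
> 2. For each $c\in U$, choose a sign $*_c$ with $|U\cap B^{*_c}(c,\frac14)|\le\frac23s$. Write $B(c,t)$ for $B^{*_c}(c,t)$.
> 3. **For** $i=0,\dots,L-1$, **while** some $c\in R$ has $|R\cap B(c,a_{i+1})|>s/g_{i+1}$, take the first such $c$ and do the following.
>
>    (a) Draw $J\in\{0,\dots,t_i-1\}$ with $\Pr[J\ge j]=2^{-j}$ on this range, and set $\varrho\gets a_{i+1}+Jh_i$.
>
>    (b) Set $S_{\rm in}\gets R\cap B(c,\varrho)$ and $S_{\rm out}\gets R\cap B(c,\varrho+h_i)$. Call the candidates in $S_{\rm out}\setminus S_{\rm in}$ *free*.
>
>    (c) If some candidate has now been free more than $Y$ times in the whole run, abort the run and output a fixed ranking.
>
>    (d) Draw independent $Z_x\sim\mathrm{Lap}(b)$ for the free $x$. Among sets with $S_{\rm in}\subseteq S\subseteq S_{\rm out}$, let $S$ minimize $\mathrm{cut}_R^{*_c}(S)+\sum_{x\in S\setminus S_{\rm in}}Z_x$.
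>
>    (e) Place $S$ below $R\setminus S$ if $*_c=+$, and above it otherwise. Run Order$(S)$, and set $R\gets R\setminus S$.

Only Step 3(d) reads the data, and it is a directed minimum $s$–$t$ cut computation.

**Lemma 4.3.** For every $p\in\mathcal P$, Algorithm 2 is efficient and $\varepsilon$-DP. For every $\ell\in\mathcal P$ with $\|p-\ell\|_{\max}\le\theta$, its output $\psi$ satisfies

$$\mathbb E[\mathrm{cost}_W(\psi)]\le192\,LH\,\langle W,\ell\rangle+2mHb+1.$$

Theorem 4.1 follows by running the algorithms of Lemmas 4.2 and 4.3 in turn.

## 5 Optimal Approximation for Every CSP

**Theorem 5.1.** For every CSP $\Lambda$ and every $\xi>0$, there are a constant $C=C(k,q,\xi)$ and an efficient $(\varepsilon,\delta)$-DP algorithm with the following guarantee. On every instance $I$ with $n\ge C\,m\ln(1/\delta)/\varepsilon$ constraints, its output $x$ satisfies

$$\mathbb E[\mathrm{val}(x)]\ge\mathrm{Gap}_\Lambda\big(\mathrm{sdp}(I)-\xi\big)-\xi.$$

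**Corollary 5.2.** For every CSP $\Lambda$ and every $\xi>0$, there is an efficient $(\varepsilon,\delta)$-DP $\big(\alpha_\Lambda-\xi,\ O_{\Lambda,\xi}(m\log(1/\delta)/\varepsilon n)\big)$-approximation.

Repeating all constraints changes neither $\mathrm{opt}$ nor $\mathrm{sdp}$, so Theorem 2.1 also holds for instances with this many constraints. Assuming the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, the curve and the ratio above are therefore optimal among all efficient algorithms.

Fix a small constant $\eta>0$. For a constraint $(P_i,T_i)$, define the penalized payoff

$$f_i(X)=\max_{\mu}\Big\{\mathbb E_\mu P_i-\frac1\eta\,\|X[T_i]-M(\mu)\|_{\max}\Big\},$$

where $\mu$ ranges over distributions on $[q]^{T_i}$. The expression in braces is jointly concave in $(X,\mu)$, so $f_i$ is concave. It is also $(1/\eta)$-Lipschitz with respect to $\|\cdot\|_{\max}$. Hence $F_I=-\sum_if_i$ is convex and has sensitivity $G=2/\eta$.

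> **Algorithm 3: DP Rounding for a CSP**
>
> **Parameters:** $\eta$, $r=\lceil\eta^{-6}\rceil$, and a fixed $r^{-1/2}$-net of the unit ball of $\mathbb R^r$.
>
> 1. Run Algorithm 1 with privacy $(\varepsilon/2,\delta)$ on $F_I$ and $\mathcal K=\{X\succeq0:X_{00}=1,\ X_{aa}\le1\text{ for all }a\}$. For each index $a$, put $u_a=r^{-1/2}(z_1(a),\dots,z_r(a))$.
> 2. Set $\hat u_0=u_0/\|u_0\|$. For $a\ne0$, project $u_a$ onto the unit ball and let $\hat u_a$ be the nearest net point.
> 3. Give each variable $j$ an independent uniform color from $[\lceil1/\eta\rceil]$. The *type* of $j$ consists of its color and the tuple $(\hat u_{(j,a)})_{a\in[q-1]}$.
> 4. Run the $\varepsilon/2$-DP exponential mechanism, with score $n\cdot\mathrm{val}(x)$, over the assignments $x$ that are constant on each type. **Return** its output.

The number of types depends only on $q$ and $\eta$, so Step 4 is efficient. The analysis shows that merging variables of equal type yields an instance of $\Lambda$ with almost the same SDP value. For this we use a version of the robustness theorem of [26], which we prove in Appendix F.

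**Lemma 5.3.** Let $X\succeq0$ with $X_{00}=1$. Suppose that every constraint of an instance $I$ has a distribution $\mu_i$ with $\|X[T_i]-M(\mu_i)\|_{\max}\le\tau$. Then $\mathrm{sdp}(I)\ge\frac1n\sum_i\mathbb E_{\mu_i}P_i-O_{k,q}(\tau)$.

## 6 Conclusion and Discussion

For rank aggregation from incomplete ballots, and for every Max-CSP, an efficient private algorithm can keep the best known non-private ratio while incurring nearly the additive error of the exponential mechanism. Three questions remain open:

- Do the same bounds hold under pure DP? Our Gaussian sketch has unbounded privacy loss.
- What is the optimal error for short ballots in the local model?
- Can *any* approximation algorithm for WFAS be made private with near-linear error? Our proof follows one particular rounding scheme.

## A Comparison with Related Works

All errors in this appendix are unnormalized.

**Rankings.** The guarantees of [2, 18, 19] concern complete ballots. The first reduction of [2] adds noise to every weight, clips the result, and runs a non-private algorithm. For single comparisons it has error $\tilde O(m^2/\varepsilon)$. The unbiased-noise technique of [19] saves a factor of about $\sqrt m$, but it needs a *bounded* instance, in which all pairs are compared about equally often.

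For general instances one can release a synthetic graph with cut-norm error $\tilde O(m^{1.5}/\varepsilon)$ [16]. Along a binary tree, the cost of a ranking splits into $O(\log m)$ terms, each controlled by the cut norm. This gives the third row of Table 1. The synthetic graph of [13] has cut-norm error $\tilde O(\sqrt{nm/\varepsilon})$, which is no better once $n\ge m^2$.

Aamand et al. [1] go below the exponent $1.5$ for undirected cuts, but undirected cuts do not determine the cost of a ranking. The works [5, 24] study private ranking from comparisons under statistical models, whereas our guarantees are worst-case.

**CSPs.** Adding noise to every possible constraint gives error $\tilde O(m^k/\varepsilon)$. For $k=2$, the value of an assignment is a sum of constantly many cut values. Since $\sqrt{nm/\varepsilon}\le\xi n+m/(\xi\varepsilon)$, the result of [13] then already gives near-linear error. For general $k$, we know of no earlier ratio-preserving bound whose exponent of $m$ is independent of $k$. Dharangutte et al. [9] study a complementary question, the ratios achievable with no additive error.

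**Techniques.** The privacy of Gaussian samples with a stable covariance goes back to [4], and the log-determinant regularizer is from [13]. The noise-shifting argument in Appendix E follows [8, 23].

## B Additional Preliminaries and Tools

We use post-processing, adaptive composition and the following standard facts [10].

**Exponential mechanism.** For a score of sensitivity $1$ on a finite set $\mathcal Y$, the exponential mechanism is $\varepsilon$-DP. Its expected score is within $2\ln|\mathcal Y|/\varepsilon$ of the maximum.

**Group privacy.** If $\mathcal M$ is $(\varepsilon,\delta)$-DP, the datasets $\Pi,\Pi'$ differ in at most $B$ voters, and $g$ takes values in $[0,1]$, then
$$\mathbb E\,g(\mathcal M(\Pi))\le e^{B\varepsilon}\big(\mathbb E\,g(\mathcal M(\Pi'))+B\delta\big).$$

**Rényi divergence [22].** If the Rényi divergence of order $a>1$ between outputs on neighbors is always at most $\varepsilon'$, then the algorithm is $\big(\varepsilon'+\frac{\ln(1/\delta)}{a-1},\delta\big)$-DP. The divergence is additive over independent coordinates. For $|x|\le1/(2a)$,

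$$D_a\big(\mathcal N(0,1+x)\,\|\,\mathcal N(0,1)\big)=-\frac{\ln(1+x)}2-\frac{\ln(1-(a-1)x)}{2(a-1)}\le\frac{ax^2}2. \tag{1}$$

The inequality uses $-\ln(1+y)\le-y+y^2$ for $|y|\le1/2$.

**Concentration.** For $t\in(0,1)$, we have $\Pr[|\chi^2_r/r-1|>t]\le2e^{-rt^2/8}$.

**Computation.** As usual, we assume exact sampling of Gaussian and Laplace variables. Our convex programs have polynomially many linear constraints and a well-conditioned point in the relative interior. The ellipsoid method [15] therefore solves them to the accuracy required by Algorithm 1 in polynomial time.

## C Lower Bounds

**Theorem C.1.** Let $\delta\le\varepsilon$.

(a) Suppose $\varepsilon\le1/10$, $\kappa\le m/2$ and $n\ge m/\varepsilon$. For every $\alpha$, every $(\varepsilon,\delta)$-DP $(\alpha,\beta)$-approximation for Kemeny rank aggregation with ballots of at most $\kappa$ comparisons has $\beta\ge\kappa m/(120\varepsilon n)$.

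(b) Let $P:\mathbb Z_q^k\to[0,1]$ have mean $\bar P$, and let $\Lambda$ contain all shifts $x\mapsto P(x+s)$. Suppose $\varepsilon\le\xi$, $m\ge k$ and $n=\lfloor\xi/\varepsilon\rfloor\lfloor m/k\rfloor$. For every $(\varepsilon,\delta)$-DP algorithm, there is an instance with optimum $\max P$ on which the expected value is at most $e^\xi(\bar P+\xi)$.

*Proof.* (a) Let $B=\lfloor1/(10\varepsilon)\rfloor\ge1/(20\varepsilon)$, and fix a set $Q$ of $\kappa$ candidates. For each $u\notin Q$, toss a fair coin. Depending on the outcome, $B$ voters all say that $u$ is above every member of $Q$, or all say that it is below every member. The remaining voters submit empty ballots. The optimum is $0$.

Fix $u$, and let $g\in[0,1]$ be the fraction of the $\kappa$ comparisons involving $u$ that the output satisfies. If we empty these $B$ ballots, the output is independent of the coin for $u$, so $\mathbb Eg=1/2$. By group privacy, on the original input $\mathbb Eg\le e^{0.1}(0.5+0.1)<2/3$. There are at least $m/2$ choices of $u$, so the expected cost is at least $\frac13\cdot\kappa B\cdot\frac m2\cdot\frac1n$. Some outcome of the coins attains this bound.

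(b) Let $B=\lfloor\xi/\varepsilon\rfloor$. Take $\lfloor m/k\rfloor$ disjoint tuples, and place on each one $B$ copies of $P$ with an independent uniform shift. The optimum is $\max P$. If we replace the shift of one tuple by zero, the output is independent of the original shift, so its expected payoff under that shift is $\bar P$. By group privacy, on the original input this payoff is at most $e^\xi(\bar P+\xi)$. Averaging over the tuples finishes the proof. ∎

## D Missing Proofs from Section 3

**Lemma D.1.** Let $X$ and $X'$ be the matrices computed by Algorithm 1 on neighbors $\Pi$ and $\Pi'$. Let $\sigma_1,\dots,\sigma_N$ be the eigenvalues of $X^{-1/2}X'X^{-1/2}$. Then $\rho:=\big(\sum_j(\sigma_j-1)^2\big)^{1/2}\le8G/\lambda$.

*Proof.* Both matrices are positive definite, since their objective values are finite. Write $\Phi_\Pi=F_\Pi-\lambda\ln\det$ and $\bar X=(X+X')/2\in\mathcal K$. Put

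$$D=\ln\det\bar X-\tfrac12\ln\det X-\tfrac12\ln\det X'=\sum_j\tfrac12\ln\Big(1+\frac{(\sigma_j-1)^2}{4\sigma_j}\Big).$$

Near-optimality of $X$ and convexity of $F_\Pi$ give

$$\Phi_\Pi(X)-G^2/\lambda\le\Phi_\Pi(\bar X)\le\tfrac12\big(\Phi_\Pi(X)+\Phi_\Pi(X')\big)-\lambda D.$$

Add the corresponding inequality for $\Pi'$ and $X'$. The log-determinant terms cancel, and we obtain

$$4\lambda D\le(F_\Pi-F_{\Pi'})(X')-(F_\Pi-F_{\Pi'})(X)+\frac{4G^2}\lambda\le G\|X-X'\|_{\max}+\frac{4G^2}\lambda. \tag{2}$$

We have $\|X-X'\|_{\max}\le2$ and $\lambda\ge64G$, so $D<0.01$. Every summand of $D$ is nonnegative, and it exceeds $0.05$ if $\sigma_j\notin[\frac12,2]$. Hence all $\sigma_j$ lie in $[\frac12,2]$.

On this interval, $y=(\sigma-1)^2/(4\sigma)$ satisfies $(\sigma-1)^2/8\le y\le1/8$, and so $\ln(1+y)\ge\frac89y$. Therefore $D\ge\rho^2/18$.

Next, write $X'-X=X^{1/2}EX^{1/2}$, where $E$ has operator norm at most $\rho$. Then $|X'_{ab}-X_{ab}|\le\rho\sqrt{X_{aa}X_{bb}}\le\rho$. Substituting both bounds into (2) and writing $\rho=tG/\lambda$ gives $\frac29t^2\le t+4$. This forces $t<8$. ∎

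### Proof of Theorem 3.1

**Privacy.** Let $l=\ln(1/\delta)$ and $a=1+2l/\varepsilon\le4l/\varepsilon$. Lemma D.1 gives

$$\rho\le\frac{\varepsilon}{8(\sqrt{rl}+l)}\le\frac1{2a}.$$

One invertible linear map takes $\mathcal N(0,X)$ to $\mathcal N(0,\mathrm{Id})$ and $\mathcal N(0,X')$ to $\mathcal N(0,\mathrm{diag}(\sigma_j))$. By (1), the order-$a$ divergence between the two outputs is at most $ra\rho^2/2\le\varepsilon/32$. The same holds with $\Pi$ and $\Pi'$ exchanged. Since $l/(a-1)=\varepsilon/2$, the algorithm is $(\varepsilon,\delta)$-DP.

**Accuracy.** Hadamard's inequality gives $\det X\le1$, and $\det X^\circ\ge\omega^N$. Thus

$$F_\Pi(X)\le\Phi_\Pi(X)\le\Phi_\Pi(X^\circ)+G^2/\lambda\le F_\Pi(X^\circ)+\lambda N\ln(1/\omega)+\lambda,$$

which is (a).

For (b), the product $z(a)z(b)$ has mean $X_{ab}$ and variance $X_{aa}X_{bb}+X_{ab}^2\le2$. It also equals $\frac14\big((z(a)+z(b))^2-(z(a)-z(b))^2\big)$, where the variances of the two Gaussians sum to at most $4$. Applying the $\chi^2$ bound to each of the two squares gives the tail estimate. ∎

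## E Missing Proofs from Section 4

### Proof of Lemma 4.2

Let $\Gamma=\lceil\log_2m\rceil$. For a $2m\times2m$ matrix $X$, let $X^{12}$ be its upper right $m\times m$ block. Define

$$\mathcal K=\{X\succeq0:\ X_{aa}\le1\text{ for all }a,\ \ 2\Gamma X^{12}\in\mathcal P\},\qquad F_\Pi(X)=2\Gamma\langle W,X^{12}\rangle.$$

This family has sensitivity $G=4\Gamma\kappa$.

Let $\psi^*$ be an optimal ranking, and place the positions at the leaves of a binary tree of depth $\Gamma$. For each candidate $u$, define two 0/1 vectors indexed by the internal nodes. The vector $\mathbf a_u$ marks the nodes whose right subtree contains $\psi^*(u)$, and $\mathbf b_u$ marks those whose left subtree contains it. These vectors have squared length at most $\Gamma$.

Only the lowest common ancestor of $\psi^*(u)$ and $\psi^*(v)$ can contribute to $\langle\mathbf a_u,\mathbf b_v\rangle$, and it contributes exactly when $\psi^*(u)>\psi^*(v)$. So $\langle\mathbf a_u,\mathbf b_v\rangle=\ell^{\psi^*}_{uv}$. Let $V$ be the Gram matrix of $\mathbf a_1,\dots,\mathbf a_m,\mathbf b_1,\dots,\mathbf b_m$, and put

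$$X^\circ=\frac{V}{2\Gamma}+\frac{\mathrm{Id}}2.$$

Then $X^\circ\in\mathcal K$, $X^\circ\succeq\mathrm{Id}/2$ and $F_\Pi(X^\circ)=\mathrm{cost}_W(\psi^*)$.

Run Algorithm 1 with $r=\lceil8t^{-2}\ln(4nm^4)\rceil$, where $t=\theta/(4\Gamma)$. Put $\ell=2\Gamma X^{12}$. Theorem 3.1(a) gives

$$\langle W,\ell\rangle\le\mathrm{cost}_W(\psi^*)+\lambda(2m\ln2+1),\qquad \lambda=O\!\left(\frac{\kappa\Gamma^2\log(nm/\delta)}{\theta\varepsilon}\right).$$

By Theorem 3.1(b) and a union bound, $\|2\Gamma\tilde X^{12}-\ell\|_{\max}\le\theta/2$ with probability at least $1-1/(nm^2)$. Output a point $p\in\mathcal P$ that is closest to $2\Gamma\tilde X^{12}$ in $\|\cdot\|_{\max}$. This is a linear program and is post-processing. Since $\ell\in\mathcal P$, on the above event $\|p-\ell\|_{\max}\le\theta$. ∎

### Proof of Lemma 4.3

We call one execution of Steps 3(a) to 3(e) a *carving*, and we call $i$ its *phase*.

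**Structure.** Since $p_{cv}+p_{vc}=1$ for $v\ne c$, the balls $B^+(c,\frac14)$ and $B^-(c,\frac14)$ meet only in $c$. One of them therefore contains at most $\lfloor(s+1)/2\rfloor\le\frac23s$ elements of $U$, and Step 2 is possible. Each call has three further properties.

1. *Phase $i$ has fewer than $g_{i+1}$ carvings.* Each of them removes all of $R\cap B(c,a_{i+1})$, which has more than $s/g_{i+1}$ elements.
2. *In phase $i$, $|S|\le s/g_i$.* We have $S\subseteq R\cap B(c,a_i)$. For $i=0$ the bound follows from Step 2. For $i\ge1$ it follows from the stopping condition of phase $i-1$.
3. *$R$ is empty after the last phase.* We have $s/g_L<1$, and $c\in B(c,0)$ for every $c$.

By Property 2, each candidate belongs to at most $H$ calls with $|U|\ge2$. The algorithm thus performs at most $mH$ carvings and outputs a ranking in polynomial time.

**Privacy.** Let $W,W'$ come from neighboring datasets, and put

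$$d_x=\sum_y\big(|W_{xy}-W'_{xy}|+|W_{yx}-W'_{yx}|\big),\qquad\text{so that}\quad\sum_xd_x\le4\kappa.$$

Consider one carving with $R,S_{\rm in},S_{\rm out}$ and the sign fixed, and fix a feasible set $S$. Given $Z$, define $Z'_x=Z_x-d_x$ for free $x\in S$ and $Z'_x=Z_x+d_x$ for free $x\notin S$.

Let $S'$ be another feasible set. Only arcs with an endpoint in $S\triangle S'$ can be cut by one of $S,S'$ and not by the other. So replacing $W$ by $W'$ changes $\mathrm{cut}(S')-\mathrm{cut}(S)$ by at most $\sum_{x\in S\triangle S'}d_x$. Replacing $Z$ by $Z'$ increases the objective of $S'$, relative to that of $S$, by exactly this amount.

Hence if $S$ is the unique minimizer for $(W,Z)$, it is also the unique minimizer for $(W',Z')$. Ties have probability zero, and $Z\mapsto Z'$ is a fixed translation. Therefore

$$\Pr_W[S]\le\exp\Big(\frac1b\sum_{x\text{ free}}d_x\Big)\Pr_{W'}[S].$$

Now fix an entire transcript, consisting of all draws $J$ and all sets $S$. Together with $p$, it determines the free sets, the abort decision and the output. By Step 3(c), each $x$ is free in at most $Y$ executions of Step 3(d). Multiplying the bounds above, the two probabilities of the transcript differ by a factor of at most $\exp(4\kappa Y/b)=e^\varepsilon$.

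**Accuracy.** We first analyze the process with Step 3(c) deleted. The cost of its output is the sum of $\mathrm{cut}_R^{*_c}(S)$ over all carvings, since each pair of candidates is separated by exactly one carving.

*The cost of one carving.* Define

$$\mathrm{vol}(x)=\sum_y(W_{xy}\ell_{xy}+W_{yx}\ell_{yx}),\qquad\text{so that}\quad\sum_x\mathrm{vol}(x)=2\langle W,\ell\rangle.$$

Consider a carving in phase $i$ with sign $+$; the sign $-$ is symmetric. For $\tau$ uniform in $[\varrho+h_i/4,\ \varrho+3h_i/4]$, let $S_\tau=\{v\in R:\ell_{cv}\le\tau\}$. Since $\|p-\ell\|_{\max}\le h_i/4$, we have $S_{\rm in}\subseteq S_\tau\subseteq S_{\rm out}$.

An arc $(u,v)$ contributes to $\mathrm{cut}^+_R(S_\tau)$ only if $u\in S_{\rm out}$ and $\ell_{cu}\le\tau<\ell_{cv}$. Since $\ell_{cv}-\ell_{cu}\le\ell_{uv}$, this has probability at most $2\ell_{uv}/h_i$. So some feasible set has cut value at most $\frac2{h_i}\sum_{x\in S_{\rm out}}\mathrm{vol}(x)$. We have $2/h_i=32L\,2^i$, and hence the set chosen in Step 3(d) satisfies

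$$\mathrm{cut}_R^{*_c}(S)\le32L\,2^i\sum_{x\in S_{\rm out}}\mathrm{vol}(x)+\sum_{x\text{ free}}|Z_x|. \tag{3}$$

*How often a candidate is charged.* Fix $x$. Consider a carving in phase $i$ with $x\in R$, and condition on everything before $J$ is drawn. Let $j_x$ be the least integer $j\ge0$ with $x\in B(c,a_{i+1}+jh_i)$. Then $x\in S_{\rm in}$ exactly when $J\ge j_x$, and $x$ is free exactly when $J=j_x-1$.

For $1\le j_x<t_i$, both events have probability $2^{-j_x}$. For $j_x=t_i$, the second event has probability $\zeta_i:=2^{1-t_i}$. For other values of $j_x$ it is impossible. In all cases,

$$\Pr[x\text{ is free}]\le\Pr[x\in S_{\rm in}]+\zeta_i. \tag{4}$$

In the rest of the proof, $\sum'$ denotes a sum over all carvings with $x\in R$, and $i$ is the phase of the carving. Two bounds hold on every run:

$$\sum\nolimits'2^i\,\mathbf 1[x\in S_{\rm in}]\le H,\qquad\sum\nolimits'2^i\zeta_i\le H. \tag{5}$$

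For the first, if $x\in S_{\rm in}$ in phase $i$, then by Property 2 the next call containing $x$ is smaller by a factor of at least $(3/2)^{2^i}$. For the second, $x$ lies in at most $H$ nontrivial calls. By Property 1, each call contributes at most

$$\sum_{i\ge0}2^ig_{i+1}\zeta_i\le\sum_{i\ge0}2^{\,i+1-2^{i+1}}<1.$$

Let $Y_x$ be the number of carvings in which $x$ is free. From (4) and (5),

$$\mathbb E\sum\nolimits'2^i\,\mathbf 1[x\in S_{\rm out}]\le3H,\qquad\mathbb E\,Y_x\le2H.$$

Each $Z_x$ is drawn fresh, with $\mathbb E|Z_x|=b$. Summing (3) over all carvings, the expected cost is at most

$$32L\cdot3H\cdot2\langle W,\ell\rangle+2mHb.$$

*The probability of aborting.* For one carving with $x\in R$, inequality (4) gives, conditionally on the past,

$$\mathbb E\Big[(3/2)^{\mathbf 1[x\text{ free}]}\,2^{-\mathbf 1[x\in S_{\rm in}]}\Big]=1+\tfrac12\Pr[x\text{ free}]-\tfrac12\Pr[x\in S_{\rm in}]\le e^{\zeta_i/2}.$$

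So the running product of $(3/2)^{\mathbf 1[x\text{ free}]}\,2^{-\mathbf 1[x\in S_{\rm in}]}\,e^{-\zeta_i/2}$ is a supermartingale with a bounded number of steps. Together with (5), this yields

$$\mathbb E\,(3/2)^{Y_x}\le(2\sqrt e)^H\le(3/2)^{3H}=m^3.$$

By Markov's inequality and a union bound, some $Y_x$ exceeds $Y$ with probability at most $m^4(2/3)^Y\le1/(nm^2)$. Outside this event, Step 3(c) never aborts. Every ranking costs at most $nm^2$, so restoring Step 3(c) adds at most $1$ to the expected cost. ∎

### Proof of Theorem 4.1

Apply Lemma 4.2 with privacy $(\varepsilon/2,\delta)$ and $\theta=1/(64LH)$. Then run Algorithm 2 on its output with privacy $\varepsilon/2$. By composition, the result is $(\varepsilon,\delta)$-DP.

The event $\|p-\ell\|_{\max}>\theta$ contributes at most $1$ to the expected cost. Lemmas 4.2 and 4.3 therefore give

$$\mathbb E[\mathrm{cost}_W(\psi)]\le192LH\min_{\psi'}\mathrm{cost}_W(\psi')+O\!\left(\frac{\kappa m\,L^2H^2\log^2m\,\log(nm/\delta)}{\varepsilon}\right)+O\!\left(\frac{\kappa mHY}{\varepsilon}\right).$$

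Now divide by $n$, and use $L=O(\log\log m)$, $H=O(\log m)$ and $Y=O(\log(nm))$. ∎

## F Missing Proofs from Section 5

### Proof of Lemma 5.3

Discard the variables that occur in no constraint. Let $\gamma=2k^2q^{k+3}\tau$. We may assume $\gamma\le1$, as otherwise the claim is trivial. Let $\mathrm{Id}'$ be the identity matrix with its $(0,0)$ entry set to zero.

**Repairing the matrix.** For each variable $j$, overwrite the block of $X$ on $\{j\}\times[q-1]$ with the diagonal matrix whose entries are $X_{0,(j,a)}$. Call the result $X'$. Every moment matrix already has this form, so no entry changes by more than $2\tau$. The change is block diagonal, and hence $X'\succeq-2q\tau\,\mathrm{Id}'$.

Let $U$ be the moment matrix of the uniform distribution on all assignments. It is a rank-one PSD matrix plus, for each variable, the covariance block $\frac1q\mathrm{Id}-\frac1{q^2}\mathbf 1\mathbf 1^\top$ of size $q-1$. The least eigenvalue of this block is $q^{-2}$, so $U\succeq q^{-2}\mathrm{Id}'$. Since $\gamma\ge2q^3\tau$,

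$$X''=(1-\gamma)X'+\gamma U\succeq0.$$

**Repairing the distributions.** Fix a constraint, and let $E=X'[T_i]-M(\mu_i)$. Its $(0,0)$ entry is zero, and its diagonal blocks are determined by its row $0$. So $E$ is determined by its entries $E_{0,\alpha}$ and its entries $E_{\alpha,\beta}$ for indices $\alpha,\beta$ that belong to different variables. There are at most $(kq)^2$ such entries up to symmetry, and each has absolute value at most $\tau$.

Let $\Delta_\emptyset$ be the point mass at the assignment $(q,\dots,q)$. For $\alpha=(j,a)$, let $\Delta_\alpha$ be the point mass at the assignment obtained from it by setting $x_j=a$. Let $\Delta_{\alpha\beta}$ make the changes for both $\alpha$ and $\beta$. With $e_\alpha$ denoting standard basis vectors,

$$M(\Delta_\alpha-\Delta_\emptyset)=e_0e_\alpha^\top+e_\alpha e_0^\top+e_\alpha e_\alpha^\top,$$

$$M(\Delta_{\alpha\beta}-\Delta_\alpha-\Delta_\beta+\Delta_\emptyset)=e_\alpha e_\beta^\top+e_\beta e_\alpha^\top.$$

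A linear combination of these measures is a signed measure $\nu_i$ with total mass zero and $M(\nu_i)=E$. It satisfies $|\nu_i(x)|\le(kq)^2\tau\le\gamma q^{-k}$ for all $x$, and $\|\nu_i\|_1\le4(kq)^2\tau$. Therefore

$$\mu_i''=(1-\gamma)(\mu_i+\nu_i)+\gamma\cdot\mathrm{uniform}$$

is a probability distribution with $M(\mu_i'')=X''[T_i]$. Its expected payoff is at least $\mathbb E_{\mu_i}P_i-\gamma-4(kq)^2\tau$. ∎

### Proof of Theorem 5.1

**Privacy.** Only Steps 1 and 4 of Algorithm 3 read the data. The claim follows from Theorem 3.1 and composition.

**Accuracy.** Let $c=\mathrm{sdp}(I)$ and $\eta\le1/100$. The $O(\cdot)$ notation below hides only dependence on $k$ and $q$. We choose $\eta$ small in terms of $k,q,\xi$, and then $C$ large in terms of $k,q,\eta$.

*The regularized solution is nearly optimal.* Let $X^*$ be an optimal solution of the basic SDP, with the rows and columns of unused variables set to zero. Then $X^*\in\mathcal K$. The matrix $X^\circ=(1-\eta^2)X^*+\eta^2\mathrm{Id}$ also lies in $\mathcal K$, and $\|X^\circ-X^*\|_{\max}\le\eta^2$. Hence $\frac1n\sum_if_i(X^\circ)\ge c-\eta$.

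We have $N\le mq$, and $\lambda$ is at most $\ln(1/\delta)/\varepsilon$ times a function of $\eta$. For $C$ large enough, Theorem 3.1(a) with $\omega=\eta^2$ shows that the matrix $X$ computed in Step 1 satisfies

$$\frac1n\sum_if_i(X)\ge c-2\eta.$$

*The rounded sketch is close to $X$.* Let $\hat X$ be the Gram matrix of the vectors $\hat u_a$. It is PSD, and $\hat X_{00}=1$. Since $\|u_a\|^2=\tilde X_{aa}$, $X_{aa}\le1$ and $X_{00}=1$, Step 2 gives

$$\|\hat u_a-u_a\|\le|\tilde X_{aa}-X_{aa}|+r^{-1/2}\qquad\text{for every }a.$$

By Theorem 3.1(b), $\mathbb E\|\hat u_a-u_a\|^2\le6/r$. Also,

$$|\hat X_{ab}-\tilde X_{ab}|\le\|\hat u_a-u_a\|+\|u_a\|\,\|\hat u_b-u_b\|,\qquad\mathbb E\|u_a\|^2\le1.$$

The Cauchy–Schwarz inequality now gives $\mathbb E|\hat X_{ab}-X_{ab}|\le(2\sqrt6+\sqrt2)/\sqrt r\le7\eta^3$. Each block $X[T_i]$ has at most $(kq)^2$ entries. By Markov's inequality, with probability $1-O(\eta)$,

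$$\frac1n\sum_i\|\hat X[T_i]-X[T_i]\|_{\max}\le\eta^2.$$

Since each $f_i$ is $(1/\eta)$-Lipschitz in the entries of its block, this implies $\frac1n\sum_if_i(\hat X)\ge c-3\eta$.

The expected fraction of constraints that contain two variables of the same color is at most $k^2\eta$. With probability $1-O(\sqrt\eta)$, this fraction is at most $\sqrt\eta$. Assume from now on that both of these events hold.

*The merged instance has a large SDP value.* Let $\mu_i$ attain the maximum in $f_i(\hat X)$, and put $\tau_i=\|\hat X[T_i]-M(\mu_i)\|_{\max}$. Then

$$\frac1n\sum_i\mathbb E_{\mu_i}P_i\ge c-3\eta,\qquad\frac1n\sum_i\tau_i\le\eta\,(1-c+3\eta)\le2\eta.$$

For the analysis, delete the constraints with $\tau_i>\sqrt\eta$ and those with a repeated color. At most $3\sqrt\eta\,n$ constraints are deleted.

In the remaining constraints, replace each variable by its type. The variables of each constraint have distinct types, so the result $I'$ is an instance of $\Lambda$. Variables of equal type have equal vectors, so $\hat u_0$ and the vectors $\hat u_{(j,a)}$ define a PSD matrix for $I'$. Its block on the $i$-th constraint is $\hat X[T_i]$.

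The average of $\mathbb E_{\mu_i}P_i$ over the remaining constraints is at least $c-3\eta-3\sqrt\eta$. Lemma 5.3 with $\tau=\sqrt\eta$ gives

$$\mathrm{sdp}(I')\ge c-O(\sqrt\eta)\ge c-\xi.$$

By the definition of the gap curve, $\mathrm{opt}(I')\ge\mathrm{Gap}_\Lambda(c-\xi)$. So some assignment that is constant on types has value at least $\mathrm{Gap}_\Lambda(c-\xi)-3\sqrt\eta$ on $I$.

*The final selection.* The number $\Theta$ of possible types depends only on $q$ and $\eta$. Step 4 loses at most $4\Theta\ln q/(\varepsilon n)$ in expectation, and this is at most $\eta$ for $C$ large enough. Including the failure probabilities above,

$$\mathbb E[\mathrm{val}(x)]\ge\mathrm{Gap}_\Lambda(c-\xi)-O(\sqrt\eta)\ge\mathrm{Gap}_\Lambda(c-\xi)-\xi. \qquad∎$$

### Proof of Corollary 5.2

A uniformly random assignment shows that $\mathrm{opt}(I)\ge c_\Lambda$, for a constant $c_\Lambda>0$ that depends only on $\Lambda$. Apply Theorem 5.1 with $\xi'=\xi c_\Lambda/2$. We have $\mathrm{Gap}_\Lambda(c)\ge\alpha_\Lambda c$ and $\mathrm{sdp}\ge\mathrm{opt}$. So for $n\ge Cm\ln(1/\delta)/\varepsilon$,

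$$\mathbb E[\mathrm{val}(x)]\ge\alpha_\Lambda\,\mathrm{opt}(I)-2\xi'\ge(\alpha_\Lambda-\xi)\,\mathrm{opt}(I).$$

For smaller $n$, the additive error $Cm\ln(1/\delta)/(\varepsilon n)$ exceeds $1$, and any output satisfies the guarantee. ∎
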